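# The best dimension-free weak-type constant for the vector Riesz transform

Claude

*Autonomous unpublished manuscript*

Let $R=(R_1,\dots,R_n)$ be the vector Riesz transform on $\mathbb R^n$ and let $C_n$ be its weak-type $(1,1)$ norm on real-valued functions. We prove three statements about these numbers.

(i) In every dimension,
$$C_n\le 149/80=1.8625 .$$
Thus the constant $2$ of Ouyang, Spector and Stockdale is not optimal, even as $n\to\infty$.

(ii) If $n\ge2$, then $C_n>1.35$. Thus Davis's constant $1.3468\ldots$, which is the norm of each $R_j$, fails for the vector.

(iii) The best dimension-free constant is given by
$$\sup_n C_n=\Big(\inf\|(-\Delta)^{1/2}\Phi\|_1\Big)^{-1},$$
where $\Phi$ runs over the Lipschitz solutions of $|\nabla\Phi|=1$ on tori of all dimensions.

The bound (i) is also proved for Gauss space and for closed manifolds of non-negative Ricci curvature.

## 1. Introduction

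This paper concerns the size of the constant in the endpoint estimate for Riesz transforms. We first fix the notation and recall what is known. Put $\Lambda=(-\Delta)^{1/2}$ and $R=\nabla\Lambda^{-1}$, so that $R$ has the Fourier multiplier $i\xi/|\xi|$. Throughout, $R$ acts on real-valued functions and $|Rf|$ is the Euclidean length. Let $C_n$ be the least constant such that
$$\lambda\,|\{|Rf|\ge\lambda\}|\le C_n\|f\|_1,\qquad \lambda>0,\quad f\in L^1(\mathbb R^n)\cap L^2(\mathbb R^n). \tag{1.1}$$
Using the sets $\{|Rf|>\lambda\}$ instead gives the same constant.

For a single coordinate the best constant is known. The case $n=1$ below is due to Davis (1974), and the general case to Bañuelos, Hormozi and Volberg (2026).

**Theorem 1.1.** *For all $n$ and $j$, the weak-type $(1,1)$ norm of $R_j$ equals*
$$K=\frac{\pi^2}{8}\Big(\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^2}\Big)^{-1}=1.3468\ldots.$$

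Stein (1987) asked whether the weak-type estimate holds with a constant independent of the dimension. Janakiraman (2004) obtained a bound of order $\log n$ for the coordinates. The question was answered by Ouyang, Spector and Stockdale (2026).

**Theorem 1.2.** *For every $n$ we have $C_n\le2$.*

Hence $K\le C_n\le 2$, and to our knowledge these are the best bounds available. Bañuelos, Hormozi and Volberg (2026, Section 1.1) record the sharp vector constant as an open question. Both endpoints are natural candidates. The number $2$ is the best constant for differentially subordinate martingales (Burkholder (1984)), and $K$ is the best constant when the martingales are also orthogonal (see Osękowski (2009), Theorem 1.6). Our first result excludes both.

**Theorem 1.3.** *For every $n\ge1$,*
$$C_n\le \frac{149}{80}, \tag{1.2}$$
*and for every $n\ge2$,*
$$C_n>1.35. \tag{1.3}$$

The second result identifies the best constant in Stein's problem. Equip $\mathbb T^n=\mathbb R^n/(2\pi\mathbb Z)^n$ with the normalized Lebesgue measure and set
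$$\gamma=\inf\big\{\|\Lambda\Phi\|_{L^1(\mathbb T^n)}:\ n\ge1,\ \Phi\text{ is Lipschitz on }\mathbb T^n,\ |\nabla\Phi|=1\text{ a.e.}\big\}.$$

**Theorem 1.4.** *We have $\sup_nC_n=1/\gamma$.*

The function $\Phi(\theta)=|\theta|$ on $[-\pi,\pi]$ has $\|\Lambda\Phi\|_1=1/K$, so this formula is the many-dimensional counterpart of Davis's. We do not evaluate $\gamma$ in closed form, nor any individual $C_n$ with $n\ge2$. The numerical information we obtain is that of Theorem 1.3.

The proof of Theorem 1.4 rests on a truncation theorem. It plays the role of stopping a martingale when it leaves the unit ball.

**Theorem 1.5.** *For every Lipschitz function $\Phi_0$ on $\mathbb T^n$ there is a Lipschitz function $\Phi$ on $\mathbb T^n$ such that*
$$|\nabla\Phi|\le1\ \text{ a.e.},\qquad |\nabla\Phi|=1\ \text{ a.e. on }\{\Phi\ne\Phi_0\},\qquad \|\Lambda\Phi\|_1\le\|\Lambda\Phi_0\|_1 .$$
*In particular, $|\nabla\Phi|=1$ almost everywhere on $\{|\nabla\Phi_0|\ge1\}$.*

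For Theorem 1.3 we use the scheme of Osękowski (2009), which goes back to Burkholder. The upper bound comes from a special function satisfying a differential inequality and a majorization. The lower bound comes from concatenating many small steps.

For orthogonal martingales the special function is harmonic in a strip. Here the harmonic extensions of $f$ and $Rf$ need not be orthogonal or differentially subordinate. We use a polynomial of degree four, whose differential inequality holds modulo a divergence. The strip function enters the lower bound, where it is beaten by steps tangent to the spheres $|y|=\text{const}$.

Section 2 moves the problem to the torus. The special function is studied in Section 3, and Theorem 1.3 is proved in Sections 4 and 5. In Section 6 we derive Theorem 1.5 from an auxiliary equation, and in Section 7 we deduce Theorem 1.4. Section 8 treats Gauss space and manifolds.

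## 2. Passage to the torus

On $\mathbb T^n$ the operator $R$ has the multiplier $ik/|k|$ and annihilates constants. Let $L_0^2$ be the space of real functions in $L^2(\mathbb T^n)$ with mean zero. The next lemma is a standard transference in the spirit of de Leeuw (1965).

**Lemma 2.1.** *The number $C_n$ is also the least constant such that*
$$\lambda\,|\{|Rf|\ge\lambda\}|\le C_n\|f\|_1,\qquad\lambda>0,\quad f\in L^2_0. \tag{2.1}$$

**Proof.** Let $C'$ be the least constant in (2.1). Take a trigonometric polynomial $f\in L_0^2$ and let $\chi_L$ be the indicator of $[0,2\pi L]^n$, $L\in\mathbb N$. The multiplier is continuous at each frequency of $f$. So Plancherel's theorem and dominated convergence give
$$\|R(\chi_Lf)-\chi_LRf\|_{L^2(\mathbb R^n)}=o(L^{n/2}).$$
Apply (1.1) to $\chi_Lf$, divide by $(2\pi L)^n$ and let $L\to\infty$. By density, $C'\le C_n$.

Conversely, let $f\in C_c^\infty(\mathbb R^n)$ have integral zero and put $f_L(\theta)=\sum_{k\in\mathbb Z^n}f(L(\theta+2\pi k))$. Then $f_L\in L_0^2$ and $\|f_L\|_1\le(2\pi L)^{-n}\|f\|_1$. Moreover,
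$$Rf_L(x/L)=(2\pi L)^{-n}\sum_{k\ne0}\frac{ik}{|k|}\hat f(k/L)e^{ik\cdot x/L}$$
is a Riemann sum converging to $Rf(x)$. Fatou's lemma yields $\lambda|\{|Rf|>\lambda\}|\le C'\|f\|_1$.

For arbitrary $f\in C_c^\infty$, apply this to $f-f(\cdot-z)$ and let $|z|\to\infty$. Since $Rf$ vanishes at infinity, we get $2\lambda|\{|Rf|>\lambda\}|\le2C'\|f\|_1$. By density, $C_n\le C'$. □

**Lemma 2.2.** *Let $\eta\in L^\infty(\mathbb T^n)$, $h\in L_0^2$ and $F\in L^1(\mathbb T^n)$. As the integer $N$ tends to infinity,*
$$\big\|R\big(\eta\,h(N\cdot)\big)-\eta\,(Rh)(N\cdot)\big\|_2\to0\qquad\text{and}\qquad\int\eta\,F(N\cdot)\to\int\eta\int F .$$

**Proof.** If $\eta,h,F$ are trigonometric polynomials, the second claim is immediate. The first follows from $(k+Nl)/|k+Nl|\to l/|l|$ for $l\neq0$. Now approximate $\eta$ in $L^2$, and afterwards $h$ in $L^2$ and $F$ in $L^1$. The errors are uniform in $N$. □

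## 3. The special function and its properties

For $x\in\mathbb R$ and $y\in\mathbb R^n$, define
$$W(x,y)=72x^2|y|^2-3x^4-8|y|^4,\qquad U(x,y)=80+72(x^2-|y|^2)+W(x,y).$$

**Lemma 3.1.** *If $|x|\le1$, then $U(x,0)\ge80$ and*
$$U(x,y)\le149|x|+80\cdot1_{\{|x|<1,\ |y|<1\}}. \tag{3.1}$$

**Proof.** We have
$$U(x,y)=80+72x^2-3x^4-72(1-x^2)|y|^2-8|y|^4 .$$
This gives the first claim and shows that $U$ decreases as $|y|$ grows. The function $72t-3t^3$ increases on $[0,1]$, so
$$U(x,y)\le U(x,0)\le80+69|x|.$$
This proves (3.1) if $|x|=1$, and also if $|x|<1$ and $|y|<1$. If $|y|\ge1$, then $U(x,y)\le144x^2-3x^4\le149|x|$. □

Next we turn to the differential inequality. Let $f$ be a trigonometric polynomial on $\mathbb T^n$ and let $P_t=e^{-t\Lambda}$. On $\mathbb T^n\times[0,\infty)$ put
$$X=P_tf,\qquad Y=RP_tf,\qquad a=\operatorname{div}Y,\qquad v=\nabla X,\qquad M=\nabla Y,\qquad r=|Y|.$$
Here $\nabla$, $\operatorname{div}$ and $\Delta$ act in the torus variable. Since $Y$ is a gradient, the matrix $M$ is symmetric. We write $|M|$ for its Hilbert–Schmidt norm. Comparing multipliers, we see that
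$$\partial_tX=a,\qquad\partial_tY=-v. \tag{3.2}$$
Let $\mathcal L=\partial_t^2+\Delta$.

**Lemma 3.2.** *At every point,*
$$Q:=\mathcal L\big[W(X,Y)\big]+\operatorname{div}\big[(144X^2-96r^2)(aY-MY)\big]\ge0 .$$

**Proof.** We have $\nabla r^2=2MY$, and Bochner's formula reads
$$\tfrac12\Delta r^2=|M|^2+Y\cdot\nabla a. \tag{3.3}$$
Together with (3.2), these give
$$\mathcal LX=0,\qquad\mathcal Lr^2=2(|v|^2+|M|^2),\qquad\operatorname{div}(aY-MY)=a^2-|M|^2. \tag{3.4}$$
By the product rule,
$$\begin{aligned}
\mathcal LX^4&=12X^2(a^2+|v|^2),\\
\mathcal Lr^4&=4r^2(|v|^2+|M|^2)+8|MY|^2+8(v\cdot Y)^2,\\
\mathcal L(X^2r^2)&=2r^2(a^2+|v|^2)+2X^2(|v|^2+|M|^2)+8X\,v\cdot(MY-aY).
\end{aligned}$$
The divergence in the definition of $Q$ equals
$$(144X^2-96r^2)(a^2-|M|^2)+(288Xv-192MY)\cdot(aY-MY).$$
Collecting the terms, we obtain
$$\begin{aligned}
Q={}&(108X^2+48r^2)a^2+(108X^2+112r^2)|v|^2-64(v\cdot Y)^2\\
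&+64r^2|M|^2+128|MY|^2-192a\,Y\cdot MY+288X\,v\cdot(MY-aY).
\end{aligned} \tag{3.5}$$

Choose a unit vector $e$ with $Y=re$. Write $v=v_1e+v'$ and $Me=me+w$, where $v'$ and $w$ are orthogonal to $e$. By the symmetry of $M$ we have $|M|^2\ge m^2+2|w|^2$. Therefore
$$\begin{aligned}
Q\ge{}&108X^2(a^2+v_1^2)+48r^2\big((2m-a)^2+v_1^2\big)+288Xrv_1(m-a)\\
&+108X^2|v'|^2+288Xr\,v'\cdot w+256r^2|w|^2\\
={}&12\big(3Xv_1+2r(2m-a)\big)^2+12(3Xa-2rv_1)^2+|9Xv'+16rw|^2+27X^2|v'|^2,
\end{aligned}$$
which is non-negative. □

**Lemma 3.3.** *If $f\in L^4(\mathbb T^n)$ has mean $\bar f$, then*
$$\int U(f,Rf)\ge U(\bar f,0).$$

**Proof.** Since $R$ is bounded on $L^4$, we may assume that $f$ is a trigonometric polynomial. Let $I(t)=\int_{\mathbb T^n}W(X,Y)$. A divergence has integral zero, so $I''=\int Q\ge0$. Also $I(t)\to W(\bar f,0)$ as $t\to\infty$.

A convex function with a finite limit at infinity is non-increasing. Hence $\int W(f,Rf)\ge W(\bar f,0)$. It remains to use the identity $\int(f^2-|Rf|^2)=\bar f^{\,2}$. □

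## 4. The proof of the inequality (1.2)

Lemma 3.1 requires $|x|\le1$. To reach this range we use the obstacle decomposition of Ouyang, Spector and Stockdale (2026). We include a proof of the periodic form that we need.

**Lemma 4.1.** *Let $f\in L^2(\mathbb T^n)$ with $|\bar f|<1$. There is a function $g$ such that $|g|\le1$, $\|g\|_1\le\|f\|_1$, and $Rg=Rf$ almost everywhere on $\{|g|<1\}$.*

**Proof.** On the Sobolev space $H^{1/2}(\mathbb T^n)$ consider the continuous convex functional
$$J(u)=\tfrac12\|\Lambda^{1/2}u\|_2^2+\|u\|_1-\int fu .$$
It is coercive, because
$$J(u)\ge\tfrac12\|\Lambda^{1/2}u\|_2^2-\|f\|_2\|u-\bar u\|_2+(1-|\bar f|)|\bar u|.$$
Let $u$ be a minimizer and put $g=f-\Lambda u$. The minimality condition is
$$\langle g,\varphi\rangle\le\|u+\varphi\|_1-\|u\|_1,\qquad\varphi\in H^{1/2}.$$
The right-hand side is at most $\|\varphi\|_1$, so $g$ is a function with $|g|\le1$. The choice $\varphi=-u$ shows that $g=\operatorname{sgn}u$ on $\{u\ne0\}$.

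In particular $\Lambda u\in L^2$, so $u\in H^1$ and $Rf=Rg+\nabla u$. On $\{|g|<1\}$ we have $u=0$, and hence $\nabla u=0$, almost everywhere.

Finally, let $\sigma=\operatorname{sgn}g$. Then $\sigma u=|u|$, and so
$$\int\sigma(u-P_tu)\ge\|u\|_1-\|P_tu\|_1\ge0. \tag{4.1}$$
Dividing by $t$ and letting $t\downarrow0$ gives $\int\sigma\Lambda u\ge0$. Thus $\|g\|_1=\int\sigma(f-\Lambda u)\le\|f\|_1$. □

**Proof of (1.2).** By Lemma 2.1 and homogeneity, it is enough to show that
$$|\{|Rf|\ge1\}|\le\frac{149}{80}\|f\|_1,\qquad f\in L^2(\mathbb T^n).$$
This is trivial if $|\bar f|\ge1$. Otherwise take $g$ from Lemma 4.1 and put
$$E=\{|g|=1\}\cup\{|Rg|\ge1\}.$$
Up to a null set, $E$ contains $\{|Rf|\ge1\}$. By Lemmas 3.1 and 3.3,
$$80\le U(\bar g,0)\le\int U(g,Rg)\le149\|g\|_1+80(1-|E|).$$
Therefore $80|E|\le149\|g\|_1\le149\|f\|_1$. □

## 5. The proof of the inequality (1.3)

Fix $n\ge2$ and $\rho\in(0,1)$, and put $c=\rho/C_n$. Let $\chi:\mathbb R^n\to[0,1]$ be a Lipschitz function equal to $1$ for $|y|\le\rho$ and to $0$ for $|y|\ge1$. Define
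$$V(x,y)=|x|+c\chi(y),\qquad B(x,y)=\inf_{f\in L^2_0}\int V(x+f,\,y+Rf).$$
Then $B$ is Lipschitz and $0\le B\le V$. By (2.1) we have $c\int(1-\chi(Rf))\le\|f\|_1$ for $f\in L_0^2$. Hence
$$B(0,0)\ge c. \tag{5.1}$$

We now bound $B(0,0)$ from above. Successive steps are realized by rapid oscillation, as in Bourgain (1983) and Geiss, Montgomery-Smith and Saksman (2010).

**Lemma 5.1.** *For every unit vector $e\in\mathbb R^n$ and every $h\ge0$,*
$$B(x,y)\le\frac1{2\pi}\int_0^{2\pi}B(x+h\cos t,\ y+he\sin t)\,dt .$$

**Proof.** By continuity we may assume that $e=k/|k|$ with $k\in\mathbb Z^n\setminus\{0\}$. Let $f_0(\theta)=h\cos(k\cdot\theta)$, so that $Rf_0=-he\sin(k\cdot\theta)$. With $Z=(x+f_0,y+Rf_0)$, the right-hand side equals $\int B(Z)$.

Fix $\varepsilon>0$. Partition the torus into finitely many measurable sets $E_j$ on which $Z$ stays within $\varepsilon$ of a point $z_j$. Choose $f_j\in L_0^2$ with
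$$\int V\big(z_j+(f_j,Rf_j)\big)\le B(z_j)+\varepsilon .$$
In the definition of $B(x,y)$, use the function $f_0+\sum_j1_{E_j}f_j(N\cdot)$ minus its mean. This mean tends to zero as $N\to\infty$. Since $V$ and $B$ are Lipschitz, Lemma 2.2 gives
$$B(x,y)\le\sum_j|E_j|B(z_j)+O(\varepsilon)\le\int B(Z)+O(\varepsilon).$$
Let $\varepsilon\to0$. □

The next lemma is the only place where $n\ge2$ is used. Let $\xi$ be a standard normal variable.

**Lemma 5.2.** *If $|y|\le1$, then $B(x,y)\le\mathbb E\big|x+\sqrt{1-|y|^2}\,\xi\big|$.*

**Proof.** Let $t_1,\dots,t_N$ be independent and uniform on $[0,2\pi]$, and let $h^2=2(1-|y|^2)/N$. Starting from $(x_0,y_0)=(x,y)$, set
$$x_j=x_{j-1}+h\cos t_j,\qquad y_j=y_{j-1}+he_j\sin t_j .$$
Here $e_j$ is a unit vector orthogonal to $y_{j-1}$, chosen as a Borel function of $y_{j-1}$. By Lemma 5.1,
$$B(x,y)\le\mathbb EB(x_N,y_N)\le\mathbb E|x_N|+c\,\mathbb E\chi(y_N).$$
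Now $|y_N|^2=|y|^2+h^2\sum_j\sin^2t_j\to1$ in probability, so the last term tends to zero. The variables $x_N$ are bounded in $L^2$ and converge in law to $x+\sqrt{1-|y|^2}\,\xi$. The claim follows. □

**Proof of (1.3).** From now on $y$ is real. Fix a unit vector $e$ and let $b(x,y)=B(x,ye)$. By Lemma 5.1, $b$ is subharmonic in the plane.

We compare $b$ with the strip function of Davis (1974), which is the case $p=1$ of the function in Osękowski (2009, Section 7):
$$u(x,y)=|x|+\frac8{\pi^2}\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^2}e^{-(2k+1)\pi|x|/2}\cos\frac{(2k+1)\pi y}2,\qquad|y|\le1.$$
The Fourier series of the square wave shows that $u_x(0\pm,y)=0$ for $|y|<1$. So $u$ is harmonic in the open strip. It is continuous on the closed strip, $u(x,\pm1)=|x|$, and $u(0,0)=1/K<0.7425$.

*Step* 1. We estimate $u$ from below on the lines $|x|=3/2$. Let $q=e^{-3\pi/4}=0.09478\ldots$. For odd $j$ we have $|\cos jt|\le j|\cos t|$. Hence
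$$u(\pm\tfrac32,y)-\tfrac32\ge\frac8{\pi^2}\Big(q-\frac{q^3}3-\frac{q^5}5-\cdots\Big)\cos\frac{\pi y}2\ge0.076\cos\frac{\pi y}2. \tag{5.2}$$

*Step* 2. We estimate $b$ from above on the same lines. By the heat equation,
$$\phi(s):=\mathbb E\big|\tfrac32+\sqrt s\,\xi\big|-\tfrac32=\int_0^s\frac{e^{-9/(8t)}}{\sqrt{2\pi t}}\,dt .$$
The function $t^{-1}e^{-9/(8t)}$ increases on $(0,1]$. Substituting $t=st'$, we get $\phi(s)\le s^{3/2}\phi(1)$ for $0\le s\le1$. Moreover,
$$\phi(1)=\sqrt{2/\pi}\,e^{-9/8}-3\,\mathbb P(\xi>3/2)=0.0586\ldots<0.059 .$$
The product formula for the cosine gives, for $|y|\le1$,
$$\cos\frac{\pi y}2=\prod_{k\ge0}\Big(1-\frac{y^2}{(2k+1)^2}\Big)\ge(1-y^2)\Big(1-\frac{y^2}2\Big)\ge(1-y^2)^{3/2}.$$
So Lemma 5.2 yields
$$b(\pm\tfrac32,y)-\tfrac32\le\phi(1-y^2)\le0.059\cos\frac{\pi y}2. \tag{5.3}$$

*Step* 3. We also have $b(x,\pm1)\le V(x,\pm e)=|x|$. Together with (5.2) and (5.3), this shows that
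$$b(x,y)\le u(x,y)-0.017\,\frac{\cosh(\pi x/2)\cos(\pi y/2)}{\cosh(3\pi/4)}$$
on the boundary of the rectangle $[-\frac32,\frac32]\times[-1,1]$. The right-hand side is harmonic inside, so the inequality holds at the origin. Since $\cosh(3\pi/4)<5.4$, (5.1) gives
$$\rho/C_n\le b(0,0)<0.7425-0.003=0.7395 .$$
Letting $\rho\uparrow1$, we obtain $C_n\ge1/0.7395>1.35$. □

## 6. A nonlocal equation and the proof of Theorem 1.5

Confining a transform to a bounded range is also a step in Bañuelos, Hormozi and Volberg (2026), where it is done for one coordinate by regularization and maximization. We construct the truncation directly. The equation below penalizes a nonlocal analogue of the auxiliary equations of Jensen (1993). Steps 2 and 4 use standard devices from viscosity theory; see Crandall, Ishii and Lions (1992).

In this section $x$ denotes a point of the torus. For periodic $\varphi\in C^2$ we have
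$$\Lambda\varphi(x)=c_n\int_{\mathbb R^n}\frac{2\varphi(x)-\varphi(x+z)-\varphi(x-z)}{|z|^{n+1}}\,dz, \tag{6.1}$$
with $c_n>0$. At a point of maximum the integrand is non-negative. Restricting the integral to $[-\pi,\pi]^n$, we find $\kappa=\kappa(n)>0$ such that
$$\Lambda\varphi(x)\ge\kappa\varphi(x)\qquad\text{if }\int\varphi=0\text{ and }\varphi(x)=\max\varphi. \tag{6.2}$$

Let $L>0$ be a Lipschitz constant of $\Phi_0$ and put $\alpha=\kappa/L$. For $\varepsilon>0$ let $A_\varepsilon=\Lambda-\varepsilon\Delta$. Let $\Psi_\varepsilon$ be the convolution of $\Phi_0$ with a standard mollifier at scale $\sqrt\varepsilon$. Then $\Psi_\varepsilon$ is $L$-Lipschitz, $\Psi_\varepsilon\to\Phi_0$ uniformly, and $\|\Delta\Psi_\varepsilon\|_\infty=O(\varepsilon^{-1/2})$. Hence
$$\|A_\varepsilon\Psi_\varepsilon\|_1\le\|\Lambda\Phi_0\|_1+O(\sqrt\varepsilon). \tag{6.3}$$
Consider the equation
$$A_\varepsilon\Phi_\varepsilon=\alpha(\Psi_\varepsilon-\Phi_\varepsilon)+\varepsilon^{-1}(1-|\nabla\Phi_\varepsilon|)_+\tanh(\Psi_\varepsilon-\Phi_\varepsilon). \tag{6.4}$$

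*Step* 1. *There is a solution of class $C^2$.* Fix a finite $p>n$. By the Mikhlin multiplier theorem, $(\alpha+A_\varepsilon)^{-1}$ maps $W^{j,p}(\mathbb T^n)$ boundedly into $W^{j+2,p}(\mathbb T^n)$ for $j=0,1$. The map
$$\varphi\mapsto(\alpha+A_\varepsilon)^{-1}\big[\alpha\Psi_\varepsilon+\varepsilon^{-1}(1-|\nabla\varphi|)_+\tanh(\Psi_\varepsilon-\varphi)\big]$$
is continuous on $C^1(\mathbb T^n)$. Its range is bounded in $W^{2,p}$, hence relatively compact in $C^1$. Schauder's theorem provides a fixed point $\Phi_\varepsilon\in W^{2,p}$. For this function the bracket lies in $W^{1,p}$, so $\Phi_\varepsilon\in W^{3,p}\subset C^2$.

*Step* 2. *The function $\Phi_\varepsilon$ is $1$-Lipschitz.* If not, then $\Phi_\varepsilon(x+z)-\Phi_\varepsilon(x)-|z|$ attains a positive maximum over $\mathbb T^n\times\mathbb R^n$. At the point of maximum we have $z\ne0$ and
$$\nabla\Phi_\varepsilon(x+z)=\nabla\Phi_\varepsilon(x)=z/|z|.$$
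So the last term in (6.4) vanishes at both $x$ and $x+z$.

The function $w=\Phi_\varepsilon(\cdot+z)-\Phi_\varepsilon$ has mean zero and attains its maximum at $x$, where $w(x)>|z|$. By (6.2), $A_\varepsilon w(x)>\kappa|z|$. On the other hand, (6.4) gives
$$A_\varepsilon w(x)=\alpha\big(\Psi_\varepsilon(x+z)-\Psi_\varepsilon(x)-w(x)\big)\le\alpha L|z|=\kappa|z|,$$
a contradiction.

*Step* 3. *The limit and the $L^1$ bound.* Let $u_\varepsilon=\Psi_\varepsilon-\Phi_\varepsilon$ and $\sigma=\operatorname{sgn}u_\varepsilon$. By (6.4), $\operatorname{sgn}(A_\varepsilon\Phi_\varepsilon)=\sigma$. The operators $e^{-tA_\varepsilon}$ are contractions on $L^1$, so the argument of (4.1) gives $\int\sigma A_\varepsilon u_\varepsilon\ge0$. Therefore
$$\|A_\varepsilon\Phi_\varepsilon\|_1=\int\sigma(A_\varepsilon\Psi_\varepsilon-A_\varepsilon u_\varepsilon)\le\|A_\varepsilon\Psi_\varepsilon\|_1. \tag{6.5}$$

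Since $A_\varepsilon\Phi_\varepsilon$ has mean zero, $u_\varepsilon$ vanishes somewhere. By Step 2 and the Arzelà–Ascoli theorem, along a sequence $\varepsilon\to0$ the functions $\Phi_\varepsilon$ converge uniformly to a $1$-Lipschitz function $\Phi$. Then $A_\varepsilon\Phi_\varepsilon\to\Lambda\Phi$ in the sense of distributions. Now (6.3) and (6.5) give $\|\Lambda\Phi\|_1\le\|\Lambda\Phi_0\|_1$.

*Step* 4. *The gradient on $\{\Phi\ne\Phi_0\}$.* Let $x_0$ be a point of differentiability of $\Phi$ with $\Phi(x_0)<\Phi_0(x_0)$. Put $\zeta=\nabla\Phi(x_0)$ and suppose that $\eta:=1-|\zeta|>0$. Define
$$F(x)=\Phi(x)-\zeta\cdot(x-x_0)+\frac{\eta}{2\rho}|x-x_0|^2 .$$
If $\rho>0$ is small, then $F(x)>F(x_0)$ whenever $\rho/2\le|x-x_0|\le\rho$. We may also assume that $\Phi_0-\Phi\ge2\delta>0$ on the ball $|x-x_0|\le\rho$.

Replace $\Phi$ by $\Phi_\varepsilon$ in the definition of $F$. For small $\varepsilon$ in our sequence, the resulting function attains its minimum over that ball at a point $x_\varepsilon$ with $|x_\varepsilon-x_0|<\rho/2$. At this point $|\nabla\Phi_\varepsilon|\le1-\eta/2$ and $u_\varepsilon\ge\delta$. So the right-hand side of (6.4) at $x_\varepsilon$ is at least $(2\varepsilon)^{-1}\eta\tanh\delta$, which tends to infinity.

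The minimality of $x_\varepsilon$ also gives
$$2\Phi_\varepsilon(x_\varepsilon)-\Phi_\varepsilon(x_\varepsilon+z)-\Phi_\varepsilon(x_\varepsilon-z)\le\eta|z|^2/\rho,\qquad|z|\le\rho/2 .$$
By (6.1) and the uniform boundedness of $\Phi_\varepsilon$, the left-hand side of (6.4) at $x_\varepsilon$ stays bounded above. This contradiction shows that $|\zeta|=1$.

The case $\Phi(x_0)>\Phi_0(x_0)$ follows by changing all signs, which preserves (6.4). By Rademacher's theorem, $|\nabla\Phi|=1$ almost everywhere on $\{\Phi\ne\Phi_0\}$. The last assertion of Theorem 1.5 holds because $\nabla\Phi=\nabla\Phi_0$ almost everywhere on $\{\Phi=\Phi_0\}$. □

## 7. The proof of Theorem 1.4

If $\Phi$ is Lipschitz on $\mathbb T^n$ and $|\nabla\Phi|=1$ almost everywhere, then (2.1) applied to $\Lambda\Phi$ gives $1\le C_n\|\Lambda\Phi\|_1$. Hence $\gamma>0$ and $\sup_nC_n\ge1/\gamma$.

For the converse, note first that Theorem 1.5 implies
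$$\|\Lambda\Theta\|_1\ge\gamma\quad\text{whenever $\Theta$ is Lipschitz on a torus and }|\nabla\Theta|\ge1\text{ a.e.} \tag{7.1}$$

Let $f$ be a trigonometric polynomial on $\mathbb T^n$ with mean zero, and let $E=\{|Rf|\ge1\}$. Apply Theorem 1.5 to $\Phi_0=\Lambda^{-1}f$. We get a $1$-Lipschitz function $\Phi$ with $\|\Lambda\Phi\|_1\le\|f\|_1$ and $|\nabla\Phi|=1$ almost everywhere on $E$. Outside $E$, we will make up the missing length of the gradient by using new variables.

Let $\Phi^\delta$ be the mollification of $\Phi$ at scale $\delta$. Since $|\nabla\Phi^\delta|\le1$, the function
$$\eta_\delta=\big(1+\delta-|\nabla\Phi^\delta|^2\big)^{1/2}$$
is smooth. Take any Lipschitz function $\psi$ on a torus $\mathbb T^d$ with $|\nabla\psi|=1$ almost everywhere. For $N\in\mathbb N$, define on $\mathbb T^{n+d}$
$$\Theta(\theta,\theta')=\Phi^\delta(\theta)+N^{-1}\eta_\delta(\theta)\,\psi(N\theta').$$
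Then $|\nabla\Theta|^2=1+\delta+O(1/N)$ uniformly outside a null set. So (7.1) applies for large $N$.

For $k\in\mathbb Z^n$ and $l\in\mathbb Z^d$ we have $0\le N^{-1}|(k,Nl)|-|l|\le|k|/N$. By Parseval's identity,
$$\big\|\Lambda\Theta-\Lambda\Phi^\delta(\theta)-\eta_\delta(\theta)(\Lambda\psi)(N\theta')\big\|_2\le N^{-1}\|\nabla\eta_\delta\|_2\|\psi\|_2 .$$
Letting $N\to\infty$ in (7.1), we obtain
$$\gamma\le\|\Lambda\Phi^\delta\|_1+\|\eta_\delta\|_1\|\Lambda\psi\|_1\le\|f\|_1+\|\eta_\delta\|_1\|\Lambda\psi\|_1 .$$
As $\delta\to0$,
$$\|\eta_\delta\|_1\to\int(1-|\nabla\Phi|^2)^{1/2}\le1-|E|.$$
Taking the infimum over $d$ and $\psi$ gives $\gamma\le\|f\|_1+\gamma(1-|E|)$, that is, $\gamma|E|\le\|f\|_1$. By homogeneity, density and Lemma 2.1, $C_n\le1/\gamma$ for every $n$. □

## 8. Inequalities on Gauss space and on manifolds

The proof of (1.2) uses flatness only through Bochner's formula. Let $(S,\mu,\Delta)$ be one of the following:

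(a) a closed connected Riemannian manifold with non-negative Ricci curvature, its normalized volume and its Laplace–Beltrami operator;

(b) $\mathbb R^n$ with the standard Gaussian measure and the Ornstein–Uhlenbeck operator.

Put $\Lambda=(-\Delta)^{1/2}$ and $Rf=\nabla\Lambda^{-1}(f-\bar f)$. We use the fact that $R$ is bounded on $L^4(\mu)$; see Bakry (1987) for (a) and Meyer (1984) for (b).

**Theorem 8.1.** *In both settings, for $f\in L^2(\mu)$ and $\lambda>0$,*
$$\lambda\,\mu(|Rf|\ge\lambda)\le\frac{149}{80}\|f\|_1 .$$

**Proof.** Let $\operatorname{div}$ be minus the adjoint of $\nabla$ in $L^2(\mu)$. In Section 3, replace trigonometric polynomials by finite sums of eigenfunctions of $\Delta$. These are dense in $L^4(\mu)$. In case (b) they are polynomials, so all the integrations by parts are legitimate.

The identities (3.2) are unchanged. In (3.3), and hence in (3.4) and (3.5), the term $|M|^2$ is replaced by $|M|^2+\operatorname{Ric}(Y,Y)$ in case (a) and by $|M|^2+|Y|^2$ in case (b). Its coefficient in (3.5) is $64r^2\ge0$. So Lemmas 3.2 and 3.3 remain true.

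The proof of Lemma 4.1 uses the spectral gap, the contractivity of $P_t$ on $L^1$, and the fact that the domain of $\Lambda$ is $H^1$. All three hold in both settings. The argument at the end of Section 4 now applies without change. □
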